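\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\Acal}{\mathcal A}
\newcommand{\RR}{\mathbb R}
\newcommand{\Mink}{\mathbb M^{n+1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Rm}{\mathrm{Riem}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\del}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\naH}{\overline\nabla}

\begin{document}

\title[A short proof of the isometric immersion theorem]
{A short proof of the isometric immersion theorem
for Lorentzian metrics of Sobolev class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LeFloch, C.~Mardare and S.~Mardare showed that a simply connected
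Lorentzian manifold with a $W^{1,p}_\loc$ metric, $p$ being larger than the
dimension, immerses isometrically into the Minkowski spacetime of the same
dimension exactly when its distributional curvature vanishes, and that the
immersion is a locally Lipschitz function of the metric. We give a short,
self-contained proof. Existence comes from a linear iteration in which the
coefficients are never regularized, and stability from Morrey's inequality
applied to a logarithm. The same arguments cover hypersurfaces of any signature.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $(\MM,g)$ be a Lorentzian manifold of dimension $n+1$ whose metric is of
class $W^{1,p}_\loc$ with $p>n+1$, so that its Riemann curvature $\Rm_g$ is only
a distribution. We are concerned with the existence, uniqueness, and stability
of isometric immersions of $(\MM,g)$ into the Minkowski spacetime
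$\Mink=(\RR^{n+1},\eta)$. These questions were settled by LeFloch, C.~Mardare
and S.~Mardare \cite{LMM}, using the theory of Pfaff systems with $L^p$
coefficients. Our purpose is to give an elementary proof which includes
everything that is needed from that theory.

Norms and determinants are taken with respect to a fixed smooth Riemannian
metric. We call a connected open set $\Acal\Subset\MM$ a {\sl Morrey domain} if,
for some constant $c_\Acal$,
\begin{equation}
\label{morrey}
|u(x)-u(y)|\le c_\Acal\,\|du\|_{L^p(\Acal)},
\qquad x,y\in\Acal,\quad u\in W^{1,p}_\loc(\MM).
\end{equation}
By the inequalities of Morrey and Poincar\'e \cite{Adams}, this holds whenever
$\Acal$ has a smooth or Lipschitz boundary. The main theorem is the following.

\begin{theorem}[Immersion of a flat manifold]
\label{main-one}
Let $\MM$ be a simply connected manifold of dimension $n+1$, let $p>n+1$, and
let $g$ be a Lorentzian metric of class $W^{1,p}_\loc$ on $\MM$.

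\textup{(i)} An isometric immersion $\psi:(\MM,g)\to\Mink$ of class
$W^{2,p}_\loc$ exists if and only if $\Rm_g=0$ in the sense of distributions. It
is unique up to an isometry of $\Mink$.

\textup{(ii)} Let $\Acal$ be a Morrey domain and let $\ep>0$. There is a
constant $C(\ep,\Acal)$ such that, whenever the metrics $g=\psi^*\eta$ and
$\wt g=\wt\psi^*\eta$ induced by two $W^{2,p}_\loc$ immersions satisfy
\begin{equation}
\label{bounds}
|\det g|,\ |\det\wt g|\ge\ep\ \text{ in }\Acal,
\qquad
\|g\|_{W^{1,p}(\Acal)},\ \|\wt g\|_{W^{1,p}(\Acal)}\le 1/\ep,
\end{equation}
one can find isometries $\pi,\wt\pi$ of $\Mink$ with
\begin{equation}
\label{lip}
\|\wt\pi\circ\wt\psi-\pi\circ\psi\|_{W^{2,p}(\Acal)}
\le C(\ep,\Acal)\,\|\wt g-g\|_{W^{1,p}(\Acal)}.
\end{equation}

\textup{(iii)} The same holds for every connected open set $\Acal\Subset\MM$ if,
in \eqref{bounds} and on the right-hand side of \eqref{lip}, $\Acal$ is replaced
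by any open set $\Acal'\supset\overline\Acal$.
\end{theorem}

The estimate \eqref{lip} is proved in \cite[Lemma 3.3]{LMM} for smooth $\Acal$,
a case contained in (ii). The statement of \cite[Theorem 1.1]{LMM} omits the
smoothness assumption. Read literally, with no condition on $\Acal$ and no
enlargement, the estimate is false; we give a counterexample in
Remark~\ref{rooms}.

The difficulty of the theorem lies in the Pfaff system $dF=FA$, where $A$ is a
matrix of one-forms with $dA+A\wedge A=0$. When $A$ is only in $L^p$, it cannot
be integrated along a given curve, and mollification destroys the compatibility
condition. The proof in \cite{LMM}, like the later treatment by Chen and Li
\cite{CL}, rests on the theory of S.~Mardare \cite{M05,M07}, who overcame this by
a regularization that preserves the nonlinear constraint. For compact structure
groups there are other methods, which reach lower regularity: slicing (Auckly and
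Kapitanski \cite{AK}) and Coulomb gauges (Litzinger \cite{Lit}, Li and Su
\cite{LS}). Those results do not cover the Lorentz group. The Riemannian form of
\eqref{lip} was studied by Ciarlet and S.~Mardare \cite{CM}.

We replace this theory by two observations. First, the defect $FA-dF$ of an
\emph{arbitrary} matrix field $F$ satisfies a linear homogeneous equation. As a
result, on a small ball, one application of the Poincar\'e homotopy operator
halves the defect, and a geometric series gives a solution. The estimates use
only the inequalities of H\"older and Minkowski; there is no elliptic theory and
no induction on the dimension. Second, \eqref{morrey} applied to a logarithm is a
Gronwall inequality in several variables, which gives stability on all of $\Acal$
at once. In addition, a binomial series replaces the perturbation analysis of
eigenvectors in \cite[Lemma 2.1]{LMM}.

The ingredients have well-known sources. The reduction to a Pfaff system and a
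Poincar\'e system is classical and is the one used in \cite{LMM}. The averaged
homotopy operator is due to Iwaniec and Lutoborski \cite{IL}. For regular data,
homotopy operators are a familiar tool in nonlinear integrability problems; see
the iteration of Webster \cite{Webster}, and \v Severa and \v Sira\v n \cite{SS}
for the Maurer--Cartan equation. The logarithm comes from the usual proof of
Gronwall's lemma, the binomial series from Palais' proof of the Morse lemma
\cite{Palais}, and the passage from local to global is the construction of the
developing map \cite{Thurston}. Our contribution is to show that these tools
suffice for $L^p$ coefficients.

The method also gives the two theorems of \cite{LMM} on hypersurfaces. A
hypersurface $\HH$ of dimension $n$ in a Lorentzian manifold, together with a
transverse vector field $\ell$ (a {\sl rigging}), carries a torsion-free
connection $\naH$, a symmetric two-tensor $K$, an endomorphism field $L$, and a
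one-form $M$, defined by
\[
\nabla_XY=\naH_XY-K(X,Y)\ell,\qquad \nabla_X\ell=L(X)-M(X)\ell,
\qquad X,Y\in T\HH.
\]
Let $\Gamma^k_{il}$ be the Christoffel symbols of $\naH$. An immersion
$\psi:\HH\to\Mink$ and a field $\ell':\HH\to\RR^{n+1}$ transverse to it
{\sl preserve} the operators $\Sigma=(\naH,K,L,M)$ if, in every chart,
\begin{equation}
\label{preserve}
\del_i\del_l\psi=\Gamma^k_{il}\,\del_k\psi-K_{il}\,\ell',
\qquad
\del_i\ell'=L^k_i\,\del_k\psi-M_i\,\ell'.
\end{equation}

\begin{theorem}[Immersion of a rigged hypersurface]
\label{main-two}
Let $\HH$ be simply connected and let $\Sigma$ be of class $L^p_\loc$, $p>n$. A
pair $(\psi,\ell')\in W^{2,p}_\loc\times W^{1,p}_\loc$ preserving $\Sigma$ exists
if and only if the Gauss and Codazzi equations \eqref{gc} hold. It is unique up
to an affine bijection of $\Mink$. Let $\Acal\Subset\HH$ be a Morrey domain and
$x_0\in\Acal$. If two pairs preserve operators $\Sigma,\wt\Sigma$ whose
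$L^p(\Acal)$ norms are at most $1/\ep$, then for some affine bijection $\sigma$,
\begin{multline*}
\|\wt\psi-\sigma\circ\psi\|_{W^{2,p}(\Acal)}
+\|\wt\ell'-\sigma_*\ell'\|_{W^{1,p}(\Acal)}\\
\le C(\ep,\Acal)\,\big(|d\wt\psi(x_0)|+|\wt\ell'(x_0)|\big)\,
\|\wt\Sigma-\Sigma\|_{L^p(\Acal)}.
\end{multline*}
\end{theorem}

The factor in parentheses is a constant once the pairs are normalized at $x_0$.
Such a normalization is left implicit in \cite{LMM}. It is needed because every
nonzero multiple of $(\wt\psi,\wt\ell')$ preserves the same operators.

When $\HH$ is nowhere null, we denote its two fundamental forms by $\gamma$
and $K$.

\begin{theorem}[Immersion of a nowhere null hypersurface]
\label{main-three}
Let $\HH$ be simply connected, oriented, and nowhere null, with
$(\gamma,K)\in W^{1,p}_\loc\times L^p_\loc$, $p>n$. A $W^{2,p}_\loc$ immersion
$\psi:\HH\to\Mink$ with fundamental forms $(\gamma,K)$ exists if and only if the
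Gauss and Codazzi equations \eqref{gc+} hold. It is unique up to a proper
isometry of $\Mink$. Let $\Acal\Subset\HH$ be a Morrey domain, and let
$\psi,\wt\psi$ have fundamental forms $(\gamma,K)$, $(\wt\gamma,\wt K)$, where
$\gamma,\wt\gamma$ satisfy \eqref{bounds} and $K,\wt K$ have $L^p(\Acal)$ norms
at most $1/\ep$. Then, for some proper isometries $\pi,\wt\pi$,
\[
\|\wt\pi\circ\wt\psi-\pi\circ\psi\|_{W^{2,p}(\Acal)}
\le C(\ep,\Acal)\big(\|\wt\gamma-\gamma\|_{W^{1,p}(\Acal)}
+\|\wt K-K\|_{L^p(\Acal)}\big).
\]
\end{theorem}

Section~\ref{prel} contains all of the analysis. Theorem~\ref{main-one} is proved
in Section~\ref{manifold}, and the two theorems on hypersurfaces in
Sections~\ref{hyp1} and~\ref{hyp2}. We take for granted only the basic theory of
Sobolev spaces, Poincar\'e's homotopy formula for smooth forms, and the fact that
every covering of a simply connected manifold has a section.

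\section{Notation and preliminaries}
\label{prel}

Simply connected manifolds are understood to be connected. Tensor indices run
over $0,\dots,n$ if Greek and over $1,\dots,n$ if Latin, and repeated indices are
summed. The fixed Riemannian metric is denoted by $h$ and its Levi-Civita
connection by $D$. The norm of a connection is that of its difference with $D$.
All pointwise norms are Euclidean, so that $|XY|\le|X||Y|$ for matrices. We also
write $\eta$ for the matrix $\diag(-1,1,\dots,1)$. The isometries of $\Mink$ are
the maps $y\mapsto v+Qy$ with $Q^T\eta Q=\eta$, and the proper ones are those
with $\det Q=1$.

A {\sl Lorentz matrix} is a symmetric matrix with one negative and $n$ positive
eigenvalues. The first lemma will serve to normalize two immersions at a point.

\begin{lemma}
\label{matrix}
Let $G,\wt G$ be Lorentz matrices with $|G|,|\wt G|,|G^{-1}|\le R$. There are
matrices $E,\wt E$ with positive determinant such that, with $C=C(n,R)$,
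\[
E^T\eta E=G,\qquad \wt E^T\eta\wt E=\wt G,\qquad
|E|+|\wt E|\le C,\qquad |\wt E-E|\le C|\wt G-G|.
\]
\end{lemma}

\begin{proof}
Write $G=P^T\diag(\lambda_0,\dots,\lambda_n)P$ with $P\in SO(n+1)$ and
$\lambda_0<0$, and set $E=\diag(|\lambda_\alpha|^{1/2})P$. Let
$X=G^{-1}(\wt G-G)$. If $|X|>1/2$, then $|\wt G-G|>1/(2R)$, and it is enough to
define $\wt E$ from $\wt G$ in the same way. Otherwise, the binomial series
$S=(I+X)^{1/2}$ converges and $|S-I|\le|X|\le1/2$; in particular $\det S>0$.
Since $X^TG=GX$, we have $S^TGS=GS^2=\wt G$, and we take $\wt E=ES$.
\end{proof}

In the rest of this section the underlying space has dimension $m$, and $p>m$.
Functions in $W^{1,p}_\loc$ are then continuous, and this class is stable under
products and under composition with smooth maps. If $u\in W^{1,p}_\loc$ and
$\omega\in L^p_\loc$ is a one-form with $d\omega\in L^1_\loc$, then
\begin{equation}
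\label{leibniz}
d(u\omega)=du\wedge\omega+u\,d\omega.
\end{equation}
Indeed, this holds for smooth $u$, and passes to the limit when $u$ is
approximated locally uniformly and in $W^{1,p}_\loc$. Here and below we use that
$p>2$ if $m\ge2$; if $m=1$, all two-forms vanish and the assertions about them
are trivial.

Let $B$ be the unit ball of $\RR^m$, let $\mu$ be Lebesgue measure normalized by
$\mu(B)=1$, and let $\|\cdot\|_q$ be the norm of $L^q(B,\mu)$. For a
matrix-valued $k$-form $\omega$ on $B$, $k=1,2$, set
\[
T\omega(x)=\int_0^1\!\!\int_B t^{k-1}\,\iota_{x-y}\,\omega(z)\,d\mu(y)\,dt,
\qquad z=tx+(1-t)y,
\]
where $\iota$ is the interior product. This is Poincar\'e's homotopy operator
with center $y$, averaged over $y$ as in \cite{IL}.

\begin{lemma}
\label{homotopy}
If $\omega$ is a one-form with $\omega,d\omega\in L^1(B)$, then
\begin{equation}
\label{poincare}
\omega=dT\omega+Td\omega.
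\end{equation}
For $m<p<\infty$ there is a constant $c=c(m,p)$ such that all one-forms
$\omega,\theta\in L^p(B)$ satisfy
\begin{equation}
\label{T}
\|T\omega\|_\infty\le c\,\|\omega\|_p,
\qquad
\|T(\omega\wedge\theta)\|_p\le c\,\|\omega\|_p\,\|\theta\|_p.
\end{equation}
\end{lemma}

\begin{proof}
For a function $w\ge0$ on $B$ and $0<t<1$, we have
\begin{equation}
\label{change}
\int_B w(z)\,d\mu(y)\le(1-t)^{-m}\|w\|_1,
\qquad
\int_B\!\int_B w(z)\,d\mu(y)\,d\mu(x)\le2^m\|w\|_1.
\end{equation}
The first inequality is the change of variables $y\mapsto z\in B$. It gives the
second when $t\le1/2$, and for $t\ge1/2$ we exchange $x$ and $y$.

By the second inequality, $T$ is bounded on $L^1$. For forms that are smooth on
$\overline B$, \eqref{poincare} is the average over $y$ of the classical formula.
The general case follows, since dilating and then mollifying $\omega$
approximates both $\omega$ and $d\omega$ in $L^1(B)$.

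H\"older's inequality in $y$, for the probability measure $\mu$, and the first
inequality in \eqref{change} give
\begin{align*}
|T\omega(x)|&\le C\,\|\omega\|_p\int_0^1(1-t)^{-m/p}\,dt,\\
|T(\omega\wedge\theta)(x)|&\le C\,\|\theta\|_p\int_0^1(1-t)^{-m/p}
\Big(\int_B|\omega(z)|^p\,d\mu(y)\Big)^{1/p}dt.
\end{align*}
The weight $(1-t)^{-m/p}$ is integrable because $p>m$, which proves the first
bound in \eqref{T}. For the second, take the $L^p$ norm in $x$ under the integral
in $t$ and use the second inequality in \eqref{change}.
\end{proof}

\begin{theorem}[Local solvability of Pfaff systems]
\label{pfaff}
Let $A$ be a square matrix of one-forms of class $L^p_\loc$ on an open subset of
$\RR^m$, $p>m$. Then
\begin{equation}
\label{flat}
dA+A\wedge A=0
\end{equation}
in the sense of distributions if and only if, near each point, the system
$dF=FA$ has a solution $F\in W^{1,p}$ with invertible values. On a connected open
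set, two such solutions differ by a constant left factor.
\end{theorem}

\begin{proof}
If $F$ is an invertible solution, then $d(F^{-1})=-AF^{-1}$. Applying
\eqref{leibniz} to $A=F^{-1}dF$ gives \eqref{flat}, and any other solution
$\wt F$ satisfies $d(\wt FF^{-1})=0$.

Conversely, assume \eqref{flat}. We may take $p$ finite, since the derivative of
a bounded solution has the integrability of $A$. The pull-back of $A$ by
$x\mapsto x_0+rx$ has norm $O(r^{1-m/p})$ in $L^p(B)$ as $r\to0$. We may
therefore work on $B$ and assume that $c\,\|A\|_p\le1/4$.

Let $F\in W^{1,p}(B)$ be any matrix field, and let $\omega=FA-dF\in L^p(B)$ be
its defect. By \eqref{leibniz} and \eqref{flat},
\[
d\omega=dF\wedge A-FA\wedge A=-\,\omega\wedge A.
\]
Hence $dT\omega=\omega+T(\omega\wedge A)$ by \eqref{poincare}, and \eqref{T}
shows that $\|T\omega\|_{W^{1,p}(B)}\le C\|\omega\|_p$. The defect of the
corrected field $F+T\omega$ is
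\[
\omega'=\omega+(T\omega)A-dT\omega=(T\omega)A-T(\omega\wedge A),
\]
so that, by \eqref{T} again,
\[
\|\omega'\|_p\le2c\,\|A\|_p\,\|\omega\|_p\le\tfrac12\|\omega\|_p.
\]
Now set $F_0=I$ and $F_{k+1}=F_k+T\omega_k$, where $\omega_k$ is the defect of
$F_k$. Then $\|\omega_k\|_p\le2^{-k}\|A\|_p$, so $F_k$ converges in $W^{1,p}(B)$
and uniformly to a field $F$ with zero defect. This field is invertible because
$\|F-I\|_\infty\le2c\,\|A\|_p\le1/2$.
\end{proof}

For stability we work directly on the manifold. Let $V$ be a smooth vector bundle
with a Euclidean fiber metric and a compatible smooth connection, again denoted
by $D$. Only $T\MM$ and $T\HH\oplus\RR$, with the structures induced by $h$, will
be needed.

\begin{lemma}[Stability of Pfaff systems]
\label{gronwall}
Let $\Acal$ be a Morrey domain and $x_0\in\Acal$. Let
$\Phi,\wt\Phi:V\to\RR^{n+1}$ be fiberwise linear maps of class $W^{1,p}_\loc$
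with $D\Phi=\Phi A$ and $D\wt\Phi=\wt\Phi\wt A$, where $A,\wt A$ are
$\mathrm{End}(V)$-valued one-forms of norm at most $R$ in $L^p(\Acal)$. Then
\[
\|\wt\Phi-\Phi\|_{W^{1,p}(\Acal)}\le C(R,\Acal)
\Big(|\wt\Phi(x_0)-\Phi(x_0)|+|\wt\Phi(x_0)|\,\|\wt A-A\|_{L^p(\Acal)}\Big).
\]
\end{lemma}

\begin{proof}
Suppose that a field $W\in W^{1,p}_\loc$ satisfies $|DW|\le a|W|+b$ in $\Acal$,
with nonnegative $a,b\in L^p(\Acal)$. For $s>\|b\|_{L^p(\Acal)}$, the function
$u=\log\sqrt{|W|^2+s^2}$ satisfies $|du|\le a+b/s$. By \eqref{morrey},
$u\le u(x_0)+c_\Acal(\|a\|_{L^p(\Acal)}+1)$ in $\Acal$. Exponentiating and
letting $s$ decrease to $\|b\|_{L^p(\Acal)}$, we obtain
\begin{equation}
\label{gr}
\sup_\Acal|W|\le e^{c_\Acal(\|a\|_{L^p(\Acal)}+1)}
\big(|W(x_0)|+\|b\|_{L^p(\Acal)}\big).
\end{equation}
Taking $W=\wt\Phi$ and $b=0$ gives $\sup_\Acal|\wt\Phi|\le C|\wt\Phi(x_0)|$.
Next, $W=\wt\Phi-\Phi$ satisfies
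\[
DW=WA+\wt\Phi\,(\wt A-A).
\]
Thus \eqref{gr} gives the required bound for $\sup_\Acal|W|$, and the equation
then gives it for $\|DW\|_{L^p(\Acal)}$.
\end{proof}

\section{Immersion of a flat Lorentzian manifold}
\label{manifold}

In this section $m=n+1<p$, metrics are of class $W^{1,p}_\loc$, and immersions
are of class $W^{2,p}_\loc$. In a chart, set $G=(g_{\alpha\beta})$ and let
$\Gamma\in L^p_\loc$ be the matrix with entry
$\Gamma^\sigma_{\alpha\beta}\,dx^\alpha$ in row $\sigma$ and column $\beta$,
where
\begin{equation}
\label{christoffel}
\Gamma^\sigma_{\alpha\beta}=\tfrac12\,g^{\sigma\nu}
(\del_\alpha g_{\beta\nu}+\del_\beta g_{\alpha\nu}-\del_\nu g_{\alpha\beta}).
\end{equation}
Then $dG=\Gamma^TG+G\Gamma$ and, by definition, the components of $\Rm_g$ are
those of the distribution $d\Gamma+\Gamma\wedge\Gamma$. We begin with the
necessity of the curvature condition.

\begin{lemma}
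\label{direct}
If $\psi:(\MM,g)\to\Mink$ is an isometric immersion, then in every chart its
Jacobian matrix $F$ satisfies $dF=F\Gamma$. Consequently, $\Rm_g=0$.
\end{lemma}

\begin{proof}
Differentiating $g_{\alpha\beta}=\eta(\del_\alpha\psi,\del_\beta\psi)$, we find
\[
2\,\eta(\del_\alpha\del_\beta\psi,\del_\nu\psi)
=\del_\alpha g_{\beta\nu}+\del_\beta g_{\alpha\nu}-\del_\nu g_{\alpha\beta}.
\]
Since the vectors $\del_\nu\psi$ form a basis, this says that
$\del_\alpha\del_\beta\psi=\Gamma^\sigma_{\alpha\beta}\del_\sigma\psi$, that is,
$dF=F\Gamma$. The curvature vanishes by Theorem~\ref{pfaff}.
\end{proof}

The converse holds locally.

\begin{lemma}
\label{local}
If $\Rm_g=0$, every point of $\MM$ has a neighborhood which admits an isometric
immersion into $\Mink$.
\end{lemma}

\begin{proof}
By Theorem~\ref{pfaff}, the system $dF=F\Gamma$ has an invertible $W^{1,p}$
solution on a small coordinate ball, which we identify with $B$. Since
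\[
d(F^{-T}GF^{-1})=F^{-T}(dG-\Gamma^TG-G\Gamma)F^{-1}=0,
\]
the Lorentz matrix $F^{-T}GF^{-1}$ is constant, equal to $E^T\eta E$, say.
Replacing $F$ by $EF$, we have $F^T\eta F=G$. Let $F_\beta$ be the columns of
$F$. The form $\theta=F_\beta\,dx^\beta$ is closed, because
$\del_\alpha F_\beta=\Gamma^\sigma_{\alpha\beta}F_\sigma$ is symmetric in
$\alpha,\beta$. By \eqref{poincare}, the bounded map $\psi=T\theta$ has Jacobian
matrix $F$. It is therefore an isometric immersion of class $W^{2,p}$.
\end{proof}

We turn to the dependence of the immersion on the metric.

\begin{lemma}
\label{stability}
Parts \textup{(ii)} and \textup{(iii)} of Theorem~\ref{main-one} hold, whether or
not $\MM$ is simply connected.
\end{lemma}

\begin{proof}
Let $\Acal$ be a Morrey domain and set $\delta=\|\wt g-g\|_{W^{1,p}(\Acal)}$. By
Lemma~\ref{direct}, $D(d\psi)=(d\psi)A$, where the tensor $A$ is the difference
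between the Levi-Civita connections of $g$ and $h$. It is given by
\eqref{christoffel} with $D$ in place of $\del$. Define $\wt A$ from $\wt g$ in
the same way. Applying \eqref{morrey} to $|W|$ shows that
$\sup_\Acal|W|\le C\|W\|_{W^{1,p}(\Acal)}$ for every tensor field $W$. Hence, by
\eqref{bounds} and Cramer's rule, we have in $\Acal$
\[
|g^{\pm1}|+|\wt g^{\,\pm1}|\le C,
\qquad
|\wt g-g|+|\wt g^{\,-1}-g^{-1}|\le C\delta,
\]
where $C=C(\ep,\Acal)$. It follows that
\[
\|A\|_{L^p(\Acal)}+\|\wt A\|_{L^p(\Acal)}\le C,
\qquad
\|\wt A-A\|_{L^p(\Acal)}\le C\delta.
\]

Fix $x_0\in\Acal$ and an $h$-orthonormal basis of $T_{x_0}\MM$, and apply
Lemma~\ref{matrix} to the matrices of $g(x_0)$ and $\wt g(x_0)$. Then
\[
\pi(y)=E\,d\psi(x_0)^{-1}\big(y-\psi(x_0)\big),
\qquad
\wt\pi(y)=\wt E\,d\wt\psi(x_0)^{-1}\big(y-\wt\psi(x_0)\big)
\]
are isometries of $\Mink$. The fields $\Phi=d(\pi\circ\psi)$ and
$\wt\Phi=d(\wt\pi\circ\wt\psi)$ satisfy $D\Phi=\Phi A$ and
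$D\wt\Phi=\wt\Phi\wt A$, and take the values $E$ and $\wt E$ at $x_0$. By
Lemma~\ref{gronwall}, $\|\wt\Phi-\Phi\|_{W^{1,p}(\Acal)}\le C\delta$. Finally,
$\wt\pi\circ\wt\psi-\pi\circ\psi$ vanishes at $x_0$, so by \eqref{morrey} it is
bounded by $C\delta$ in $\Acal$. This proves (ii).

For (iii), cover $\overline\Acal$ by finitely many small coordinate balls which
meet $\Acal$ and are relatively compact in $\Acal'$. Their union is connected,
and adding the inequalities \eqref{morrey} along chains of overlapping balls
shows that it is a Morrey domain. Apply (ii) to this union.
\end{proof}

It remains to prove uniqueness and to pass from local to global existence.

\begin{lemma}
\label{uniqueness}
If $\psi,\wt\psi$ are isometric immersions of a connected open subset of
$(\MM,g)$, there is exactly one isometry $\pi$ of $\Mink$ with
$\wt\psi=\pi\circ\psi$.
\end{lemma}

\begin{proof}
The only candidate is $\pi(y)=v+Qy$ with $Q=d\wt\psi\,(d\psi)^{-1}$ and
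$v=\wt\psi-Q\psi$. By Lemma~\ref{direct} and Theorem~\ref{pfaff}, $Q$ is
constant, and hence so is $v$. Since the immersions induce the same metric,
$Q^T\eta Q=\eta$.
\end{proof}

\begin{lemma}
\label{global}
If $\MM$ is simply connected and $\Rm_g=0$, then $(\MM,g)$ admits an isometric
immersion into $\Mink$.
\end{lemma}

\begin{proof}
Consider the space of germs of local isometric immersions, with its usual sheaf
topology and its projection to $\MM$. By Lemma~\ref{local}, each point has a
connected neighborhood $U$ carrying an isometric immersion $\psi$. By
Lemma~\ref{uniqueness}, the germs over $U$ form the disjoint union, over all
isometries $\pi$, of the open sheets
$\{\text{germ of }\pi\circ\psi\text{ at }x: x\in U\}$. The projection is thus a
covering map. Since $\MM$ is simply connected, it has a continuous section, and
such a section is an isometric immersion defined on all of $\MM$.
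\end{proof}

The proof of Theorem~\ref{main-one} is complete.

\begin{remark}
\label{rooms}
For every finite $p>n+1$, part (ii) fails on some bounded connected open set. We
adapt the classical ``rooms and passages'' example. In $\MM=\RR^{n+1}$, let
$e_0=(1,0,\dots,0)$ and let $B_k$, $k\ge0$, be the ball with center $2^{-k}e_0$
and radius $2^{-k}/10$. The doubled balls $2B_k$ are disjoint. Choose
$\chi_k\in C^\infty_c(2B_k)$ equal to $1$ on $B_k$. Let $\Acal$ be the union of
the $B_k$ and of thin open tubes joining consecutive centers. Since $d\chi_k$
vanishes on all the balls and its support meets at most two tubes, the tubes can
be taken so thin that
\[
\|d\chi_k\|_{W^{1,p}(\Acal)}\le|B_k|^{1/p}/k,\qquad k\ge1.
\]
Set $\psi_k=\mathrm{id}+\delta_k\chi_ke_0$, with $\delta_k>0$ so small that
$\delta_k\chi_k\to0$ in $C^2$. For large $k$, the flat metrics $\eta$ and
$g_k=\psi_k^*\eta$ satisfy \eqref{bounds} with a fixed $\ep$, and
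$\|g_k-\eta\|_{W^{1,p}(\Acal)}\le C\delta_k|B_k|^{1/p}/k$. If \eqref{lip} held,
there would be isometries $\pi_k,\wt\pi_k$ such that
\[
w_k:=\wt\pi_k\circ\psi_k-\pi_k=(\wt\pi_k-\pi_k)+\delta_k\chi_kQ_ke_0
\]
satisfies $\|w_k\|_{L^p(\Acal)}\le C\delta_k|B_k|^{1/p}/k$; here $Q_k$ is the
linear part of $\wt\pi_k$. On $B_0$ the map $w_k$ equals the affine map
$\wt\pi_k-\pi_k$, which is therefore bounded by $C\delta_k/k$ on all of $\Acal$.
Also $|Q_ke_0|\ge1$, because $\eta(Q_ke_0,Q_ke_0)=-1$. Hence
$|w_k|\ge\delta_k(1-C/k)$ on $B_k$, which gives $1-C/k\le C/k$, a contradiction
for large $k$.
\end{remark}

\section{Immersion of a rigged hypersurface}
\label{hyp1}

From now on $m=n<p$. In a chart of $\HH$, let $F$ be the matrix with columns
$\del_1\psi,\dots,\del_n\psi,\ell'$. It is invertible exactly when $\psi$ is an
immersion and $\ell'$ is transverse, and \eqref{preserve} reads
\begin{equation}
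\label{A}
dF=FA,\qquad A=A_i\,dx^i,\qquad
A_i=\begin{pmatrix}\Gamma^k_{il}&L^k_i\\-K_{il}&-M_i\end{pmatrix},
\end{equation}
with row index $k$ and column index $l$. Denoting the curvature of $\naH$ by
$R^k{}_{lij}$, the generalized Gauss and Codazzi equations are the following
identities between distributions:
\begin{equation}
\label{gc}
\begin{aligned}
R^k{}_{lij}+K_{il}L^k_j-K_{jl}L^k_i&=0,\\
\naH_iK_{jl}-\naH_jK_{il}-K_{jl}M_i+K_{il}M_j&=0,\\
\naH_iL^k_j-\naH_jL^k_i-L^k_iM_j+L^k_jM_i&=0,\\
\naH_iM_j-\naH_jM_i-K_{jl}L^l_i+K_{il}L^l_j&=0.
\end{aligned}
\end{equation}
If $Z_1,\dots,Z_4$ are their left-hand sides, block multiplication gives
\[
\del_iA_j-\del_jA_i+A_iA_j-A_jA_i
=\begin{pmatrix}Z_1&Z_3\\-Z_2&-Z_4\end{pmatrix}.
\]
Thus \eqref{gc} is the condition \eqref{flat}.

\begin{proof}[Proof of Theorem~\ref{main-two}]
By Theorem~\ref{pfaff}, the equations \eqref{gc} are necessary, and they provide
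an invertible solution $F$ of \eqref{A} on small coordinate balls. Since
$\Gamma^k_{il}$ and $K_{il}$ are symmetric in $i,l$, the form $F_l\,dx^l$ is
closed. Hence $\psi=T(F_l\,dx^l)$ and $\ell'=F_{n+1}$ solve \eqref{preserve}
locally. Two solutions on a connected open set are related by exactly one affine
bijection, whose linear part is the constant matrix $\wt FF^{-1}$, and affine
bijections send solutions to solutions. The proof of Lemma~\ref{global}, applied
to germs of pairs $(\psi,\ell')$ and to the affine group, now gives a global
solution.

For the estimate, choose $\sigma$ so that, after replacing $(\psi,\ell')$ by
$(\sigma\circ\psi,\sigma_*\ell')$, we have $\psi=\wt\psi$ and $F=\wt F$ at $x_0$.
On $V=T\HH\oplus\RR$, the map $\Phi(Y,s)=d\psi(Y)+s\ell'$ satisfies
\begin{equation}
\label{intrinsic}
D_X\Phi=\Phi\begin{pmatrix}\naH_X-D_X&L(X)\\-K(X,\cdot)&-M(X)\end{pmatrix},
\qquad X\in T\HH,
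\end{equation}
and similarly for $\wt\Phi$. Lemma~\ref{gronwall} gives
\[
\|\wt\Phi-\Phi\|_{W^{1,p}(\Acal)}
\le C\,|\wt\Phi(x_0)|\,\|\wt\Sigma-\Sigma\|_{L^p(\Acal)},
\]
and \eqref{morrey} gives the same bound for $\sup_\Acal|\wt\psi-\psi|$.
\end{proof}

\section{Immersion of a nowhere null hypersurface}
\label{hyp2}

Let $\naH$ be the Levi-Civita connection of $\gamma$ and let
$K^\sharp=(K^k_i)=(\gamma^{kl}K_{il})$. Set $\lambda=-1$ if $\gamma$ is
Riemannian and $\lambda=1$ if it is Lorentzian, so that in a chart
$G=\diag\big((\gamma_{ij}),\lambda\big)$ is a Lorentz matrix. We use positively
oriented charts only. An immersion $\psi$ has fundamental forms $(\gamma,K)$ and
unit normal $N$ when the matrix $F$ with columns
$\del_1\psi,\dots,\del_n\psi,N$ satisfies
\begin{equation}
\label{forms}
F^T\eta F=G,\qquad \det F>0,\qquad \eta(\del_iN,\del_l\psi)=K_{il}.
\end{equation}
Here $N$ is a smooth function of $d\psi$, and so belongs to $W^{1,p}_\loc$. The
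Gauss and Codazzi equations are
\begin{equation}
\label{gc+}
R^k{}_{lij}+\lambda\big(K_{il}K^k_j-K_{jl}K^k_i\big)=0,
\qquad
\naH_iK_{jl}-\naH_jK_{il}=0.
\end{equation}
(They are printed in \cite{LMM} without the factor $\lambda$. It is needed in the
spacelike case, as the unit hyperboloid shows.)

\begin{proof}[Proof of Theorem~\ref{main-three}]
Set $\Sigma=(\naH,\lambda K,K^\sharp,0)$. If \eqref{forms} holds, then
differentiating the entries of $F^T\eta F=G$, as in Lemma~\ref{direct}, gives
\[
\del_i\del_l\psi=\Gamma^k_{il}\,\del_k\psi-\lambda K_{il}N,
\qquad
\del_iN=K^k_i\,\del_k\psi.
\]
Thus $(\psi,N)$ preserves $\Sigma$, and the first two equations in \eqref{gc} are
\eqref{gc+}. Two such immersions differ by an affine bijection, which is a proper
isometry by \eqref{forms}.

Conversely, assume \eqref{gc+}. The fourth equation in \eqref{gc} holds for
$\Sigma$ because $K_{il}K^l_j$ is symmetric. The third follows from the second by
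raising an index; this is justified by \eqref{leibniz}, since the Codazzi
equation shows that $d(K_{jl}\,dx^j)\in L^1_\loc$. Theorem~\ref{main-two}
therefore provides a pair $(\psi,N)$ preserving $\Sigma$. The matrix $A$ of
\eqref{A} associated with $\Sigma$ satisfies $dG=A^TG+GA$. As in
Lemma~\ref{local}, the matrix $F^{-T}GF^{-1}$, which does not depend on the
chart, is a constant $E^T\eta E$. Replacing $E$ by $\eta E$ if necessary, we may
assume that $\det(EF)>0$. Then $(E\psi,EN)$ satisfies \eqref{forms}.

Finally, let
$\delta=\|\wt\gamma-\gamma\|_{W^{1,p}(\Acal)}+\|\wt K-K\|_{L^p(\Acal)}$. Fix
$x_0\in\Acal$ and a positively oriented $h$-orthonormal basis of $T_{x_0}\HH$.
The bounds on metrics and connections in the proof of Lemma~\ref{stability} apply
to $\gamma$ and $\wt\gamma$. If $\wt\lambda\ne\lambda$, the segment from
$\gamma(x_0)$ to $\wt\gamma(x_0)$ contains a singular matrix, whence
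$|\wt\gamma(x_0)-\gamma(x_0)|\ge|\gamma(x_0)^{-1}|^{-1}$ and $\delta\ge1/C$. So
$|\wt\lambda-\lambda|\le C\delta$ in all cases. It follows that
$|\wt G(x_0)-G(x_0)|\le C\delta$, and that the coefficients in \eqref{intrinsic}
for $\Sigma$ and $\wt\Sigma$ are bounded by $C$, and differ by at most $C\delta$,
in $L^p(\Acal)$. Apply Lemma~\ref{matrix} to $G(x_0)$ and $\wt G(x_0)$, set
$\pi(y)=EF(x_0)^{-1}(y-\psi(x_0))$, and define $\wt\pi$ likewise. These
isometries are proper, since all the determinants involved are positive.
Lemma~\ref{gronwall} on $T\HH\oplus\RR$, followed by \eqref{morrey}, gives
$\|\wt\pi\circ\wt\psi-\pi\circ\psi\|_{W^{2,p}(\Acal)}\le C\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams}
\textsc{Adams R.A.,}
\emph{Sobolev spaces,} Academic Press, New York, 1975.

\bibitem{AK}
\textsc{Auckly D. and Kapitanski L.,}
Holonomy and Skyrme's model,
Comm. Math. Phys. 240 (2003), 97--122.

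\bibitem{CL}
\textsc{Chen G.-Q.G. and Li S.,}
Weak continuity of the Cartan structural system and compensated compactness on
semi-Riemannian manifolds with lower regularity,
Arch. Ration. Mech. Anal. 241 (2021), 579--641.

\bibitem{CM}
\textsc{Ciarlet P.G. and Mardare S.,}
Une in\'egalit\'e de Korn non lin\'eaire dans $W^{2,p}$, $p>n$,
C. R. Math. Acad. Sci. Paris 353 (2015), 905--911.

\bibitem{IL}
\textsc{Iwaniec T. and Lutoborski A.,}
Integral estimates for null Lagrangians,
Arch. Ration. Mech. Anal. 125 (1993), 25--79.

\bibitem{LMM}
\textsc{LeFloch P.G., Mardare C., and Mardare S.,}
Isometric immersions into the Minkowski spacetime for Lorentzian manifolds with
limited regularity, arXiv:0712.4214 (2007).

\bibitem{LS}
\textsc{Li S. and Su X.,}
On the fundamental theorem of submanifold theory and isometric immersions with
supercritical low regularity, arXiv:2405.16249 (2024).

\bibitem{Lit}
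\textsc{Litzinger F.,}
Optimal regularity for two-dimensional Pfaffian systems and the fundamental
theorem of surface theory,
J. Geom. Anal. 31 (2021), 2594--2610.

\bibitem{M05}
\textsc{Mardare S.,}
On Pfaff systems with $L^p$ coefficients and their applications in differential
geometry, J. Math. Pures Appl. 84 (2005), 1659--1692.

\bibitem{M07}
\textsc{Mardare S.,}
On systems of first order linear partial differential equations with $L^p$
coefficients, Adv. Differential Equations 12 (2007), 301--360.

\bibitem{Palais}
\textsc{Palais R.S.,}
Morse theory on Hilbert manifolds, Topology 2 (1963), 299--340.

\bibitem{SS}
\textsc{\v Severa P. and \v Sira\v n M.,}
Integration of differential graded manifolds, arXiv:1506.04898 (2015).

\bibitem{Thurston}
\textsc{Thurston W.P.,}
\emph{Three-dimensional geometry and topology, Vol.~1,}
Princeton University Press, Princeton, 1997.

\bibitem{Webster}
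\textsc{Webster S.M.,}
A new proof of the Newlander--Nirenberg theorem,
Math. Z. 201 (1989), 303--316.

\end{thebibliography}
\end{document}
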